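\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\RZ}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uX}{\underline{X}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Complements that are wedges of spheres]{Coordinate subspace arrangements whose complement is a wedge of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the complement of a real, complex or quaternionic coordinate subspace arrangement is homotopy equivalent to a wedge of spheres, and exactly when it is a co-$H$-space. The answers are given in terms of a map from the complement of a real diagonal arrangement to the underlying simplicial complex. One consequence concerns commutative algebra: for simplicial complexes of dimension at most three, the complex complement is a wedge of spheres if and only if it has torsion free homology and the face ring is Golod over every field. The bound on the dimension is sharp.
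\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a simplicial complex on $[n]=\{1,\ldots,n\}$ in which every $\{i\}$ is a face. It determines an arrangement of coordinate subspaces of $\mathbb{C}^n$, with complement
\[
U(K)=\{z\in\mathbb{C}^n \mid \{i \mid z_i=0\}\in K\}.
\]
This space is homotopy equivalent to the moment-angle complex $\Z_K$. The purpose of this paper is to identify all $K$ for which it is a wedge of spheres up to homotopy.

Grbi\'c and Theriault~\cite{GT} proved that shifted complexes have this property. Their result has been extended to Alexander duals of vertex decomposable complexes by Gruji\'c and Welker~\cite{GW}, to duals of complexes that are sequentially Cohen--Macaulay over $\mathbb{Z}$ by Iriye and Kishimoto~\cite{IK1}, and to complexes whose full subcomplexes have homology generated by missing faces; see Beben--Grbi\'c~\cite{BG1} and Amelotte--Briggs~\cite{AB}. These conditions are sufficient but not necessary. In the other direction, the face ring of $K$ has to be Golod~\cite{GT}. For flag complexes this is enough~\cite{GPTW}. In general it is not: Iriye and Yano~\cite{IY} found a Golod complex for which $\Z_K$ has torsion free homology and is not even a suspension.

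The related question of when $\Z_K$ is a co-$H$-space has a similar history. Iriye and Kishimoto~\cite{IK1} showed that this happens exactly when $\Z_K$ splits as a wedge of suspensions of the full subcomplexes $K_I=\{\sigma\in K\mid\sigma\subseteq I\}$. Beben and Grbi\'c~\cite{BG1} gave one condition on $K$ that is necessary and another that is sufficient, and closed the gap for $\frac n3$-neighbourly complexes~\cite{BG2}. Tril~\cite{Tr} showed that it suffices for any two missing faces to meet.

We answer both questions for every $K$, by means of a second arrangement. Let
\[
D(K)=\{t\in\R^n \mid \max_{i\in\sigma}t_i-\min_{i\in\sigma}t_i\geq 1\text{ for every }\sigma\notin K\}.
\]
By rescaling, $D(K)$ is a deformation retract of the complement of the real diagonal arrangement formed by the subspaces $\{t\mid t_i=t_j \text{ for } i,j\in\sigma\}$, $\sigma\notin K$. Realise $K$ as $|K|=\{y\in[0,1]^n\mid \max y=1,\ \supp y\in K\}$. Recording which coordinates of $t$ are close to the smallest one gives a map
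\[
f\colon D(K)\lra |K|,\qquad f(t)_i=\max\{0,\,1-t_i+\min t\}.
\]
For $\emptyset\neq I\subseteq[n]$ write $f_I\colon D(K_I)\to|K_I|$ for the same map built from $K_I$. Let $\pi_*^s$ denote reduced stable homotopy. Homology is integral unless coefficients are shown.

\begin{theorem}\label{main}
The complement $U(K)$ is homotopy equivalent to a wedge of spheres if and only if, for every nonempty $I\subseteq[n]$, the homology of $K_I$ is torsion free and the composite
\[
\pi_*^s(D(K_I))\lra\tH_*(D(K_I))\xrightarrow{(f_I)_*}\tH_*(K_I)
\]
is onto. It is a co-$H$-space if and only if every $f_I$ has a stable right homotopy inverse.
\end{theorem}

The same criteria hold for quaternionic arrangements. For real arrangements a single suspension takes the place of stabilisation; see Theorem~\ref{spheres}. All three cases follow from a statement about the polyhedral product $\Z_K(\uX)$ of the pairs $(CX_i,X_i)$. Put $X^I=\bigwedge_{i\in I}X_i$. A \emph{homology section} of a map $F\colon Y\to V$ is a map $s\colon V\to Y$ such that $F\circ s$ induces an isomorphism in homology. When $V$ is simply connected, one exists if and only if $F$ has a right homotopy inverse.

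\begin{theorem}\label{coH}
Let $X_1,\ldots,X_n$ be pointed CW-complexes which are either all connected or all equal to $S^0$. The following are equivalent:
\begin{enumerate}
\item $\Z_K(\uX)$ is a co-$H$-space;
\item $\Z_K(\uX)\simeq\bigvee_{\emptyset\neq I\subseteq[n]}\Sigma|K_I|\wedge X^I$;
\item for every nonempty $I$, the map $\Sigma f_I\wedge 1\colon\Sigma D(K_I)\wedge X^I\to\Sigma|K_I|\wedge X^I$ has a homology section.
\end{enumerate}
\end{theorem}

For simply connected $\Z_K(\uX)$, the equivalence of (a) and (b) is known~\cite{IK1,BG1}. What is new is condition (c), and the real case in full.

Theorem~\ref{main} can be restated in terms of the missing faces of $K$, that is, its minimal non-faces. Let $\mathcal{N}_I$ be the set of missing faces contained in $I$. Define two simplicial complexes $\Gamma_I\subseteq\Pi_I$ on the vertex set $\mathcal{N}_I$ by
\begin{align*}
\Gamma_I&=\{S\subseteq\mathcal{N}_I\mid\text{the members of $S$ do not cover $I$}\},\\
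\Pi_I&=\{S\subseteq\mathcal{N}_I\mid\text{the hypergraph with vertices $I$ and edges $S$ is disconnected}\}.
\end{align*}

\begin{theorem}\label{comb}
Let $I$ range over the subsets of $[n]$ containing at least two missing faces. Then:
\begin{enumerate}
\item $U(K)$ is homotopy equivalent to a wedge of spheres if and only if each $\tH^*(\Gamma_I)$ is torsion free and the natural map $\pi^*_s(\Pi_I)\to\tH^*(\Gamma_I)$ from stable cohomotopy is onto;
\item $U(K)$ is a co-$H$-space if and only if each $\Gamma_I$ is a stable retract of $\Pi_I$;
\item the face ring $k[K]$ over a field $k$ is Golod if and only if each restriction $\tH^*(\Pi_I;k)\to\tH^*(\Gamma_I;k)$ is onto.
\end{enumerate}
\end{theorem}

Stable homotopy cannot be removed from these statements. In Section~\ref{sec:ext} we show that every element of the stable stems occurs as the obstruction for some $K$. The same construction separates the real case from the complex one.

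\begin{theorem}\label{separate}
If the real complement associated to $K$ is a co-$H$-space then so is $U(K)$. There are complexes $K$ for which the converse fails.
\end{theorem}

There is, however, a range in which the answer is purely algebraic, and we find where it ends. Let $\beta_{i,j}=\dim\Tor_i^{\mathbb{Q}[v_1,\ldots,v_n]}(\mathbb{Q}[K],\mathbb{Q})_j$, where each variable has degree one.

\begin{theorem}\label{range}
Suppose that $\beta_{i,j}=0$ whenever $i\geq4$ and $j-i\geq5$. This holds, for instance, if $\dim K\leq3$, if $n\leq8$, or if $\mathbb{Q}[K]$ has projective dimension at most $3$. Then $U(K)$ is homotopy equivalent to a wedge of spheres if and only if $H_*(U(K))$ is torsion free and $k[K]$ is Golod for every field $k$.

The conclusion fails for a complex with $\dim K=4$ and $n=9$ whose only nonzero Betti number in the excluded region is $\beta_{4,9}$.
\end{theorem}

Earlier low dimensional results relating Golodness to the splitting of $\Z_K$ cover two-dimensional complexes~\cite{IK2} and triangulated $3$-manifolds~\cite{IK3}.

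Our methods have several antecedents. Peeva, Reiner and Welker~\cite{PRW} linked diagonal arrangements to face rings, and Dobrinskaya~\cite{D} showed that their complements appear in stable splittings of loops on polyhedral products. Beben and Grbi\'c~\cite{BG1} combined such configuration space models with Ganea's characterisation of co-$H$-spaces. Treating a point of $D(K)$ as a monotone path in a cubical complex is familiar from directed topology; see~\cite{RZ}. The complex $\Gamma_I$ is a model for an interval in the lcm-lattice~\cite{GPW}. Complexes like $\Pi_I$ occur in Berglund's formula for Poincar\'e series~\cite{Be}, which yields a numerical Golod criterion closely related to Theorem~\ref{comb}(c). The main new ingredient is Proposition~\ref{hopf}. It constructs an unstable map of James--Hopf type out of any suspension lying over $\Z_K(\uX)$, and identifies its composite with $f$. This is what makes our condition necessary.

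The paper is arranged as follows. Section~\ref{sec:objects} fixes models for the spaces involved, and Section~\ref{sec:prelim} collects the homotopy theory needed to cope with fundamental groups. Sections~\ref{sec:paths} and~\ref{sec:hopf} construct maps from $\Sigma D(K)\wedge X^{[n]}$ and to it. These are combined in Section~\ref{sec:type} to prove Theorems~\ref{main} and~\ref{coH}. Section~\ref{sec:missing} passes to missing faces, and Section~\ref{sec:ext} proves Theorem~\ref{separate}. Section~\ref{sec:algebra} treats Golod rings, completing Theorem~\ref{comb} and proving Theorem~\ref{range}.

\section{The main objects and their basic properties}\label{sec:objects}

We work with compactly generated spaces. The interval $[0,1]$ has basepoint $1$, and $CX=X\wedge[0,1]$ contains $X=X\wedge\{0,1\}$. The circle is regarded both as $[0,1]/\{0,1\}$ and as $\R\cup\{\infty\}$, using a fixed homeomorphism $(0,1)\cong\R$. We write $[r]$ for the class of $r\in[0,1]$ in the circle. Let $c\colon\R\to[0,1]$ be $c(u)=\max\{0,\min\{u,1\}\}$. For $s\in\R$ and $t\in\R^n$, the vector with coordinates $c(s-t_i)$ is denoted $c(s-t)$.

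\subsection{Polyhedral products}
For $\sigma\subseteq[n]$ let $Z_\sigma\subseteq\prod_iCX_i$ consist of the points whose $i$th coordinate lies in $X_i$ for all $i\notin\sigma$. Then $\Z_K(\uX)=\bigcup_{\sigma\in K}Z_\sigma$. When every $X_i$ is $S^{d-1}$, this is homotopy equivalent to
\[
U_d(K)=\{z\in(\R^d)^n\mid\{i\mid z_i=0\}\in K\};
\]
see~\cite[Section 4.7]{BP}. The real, complex and quaternionic complements are $U_1(K)$, $U_2(K)$ and $U_4(K)$.

Projection makes $\Z_{K_I}(\uX)$ a retract of $\Z_K(\uX)$. If the $X_i$ are connected then $\Z_K(\uX)$ is simply connected. Indeed, we may assume each $X_i$ has one $0$-cell, and then the $1$-skeleton lies in the contractible subspace $\bigvee_iCX_i$.

When every $X_i$ is $S^0$ we obtain the real moment-angle complex
\[
\RZ_K=\{r\in[0,1]^n\mid\{i\mid 0<r_i<1\}\in K\}.
\]
Its points with no coordinate equal to $1$ are the points $\lambda y$ with $0\leq\lambda<1$ and $y\in|K|$. So the image of $\RZ_K$ in $[0,1]^{\wedge n}$ is the unreduced suspension of $|K|$. Collapsing $\{0,1\}^{\wedge n}$ turns this into $\Sigma|K|_+$, where the subscript denotes a disjoint basepoint. The formula $(x_i\wedge r_i)_i\mapsto(r_1\wedge\cdots\wedge r_n)\wedge(x_1\wedge\cdots\wedge x_n)$ therefore defines a map
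\[
q_+\colon\Z_K(\uX)\lra\Sigma|K|_+\wedge X^{[n]}.
\]
Let $q$ be its composite with the projection to $\Sigma|K|\wedge X^{[n]}$. Projecting first to $\Z_{K_I}(\uX)$ gives
\[
q_I\colon\Z_K(\uX)\lra V_I=\Sigma|K_I|\wedge X^I.
\]

\begin{theorem}[Bahri, Bendersky, Cohen and Gitler~\cite{BBCG}]\label{bbcg}
The sum of the maps $\Sigma q_I$ is a homotopy equivalence $\Sigma\Z_K(\uX)\to\bigvee_{I\neq\emptyset}\Sigma V_I$. In particular the $q_I$ induce an isomorphism $\tH_*(\Z_K(\uX))\cong\bigoplus_{I\neq\emptyset}\tH_*(V_I)$, with any coefficients.
\end{theorem}

\subsection{The diagonal arrangement}
A point $t$ lies in $D(K)$ exactly when every set of indices whose coordinates have diameter less than $1$ is a face of $K$. Thus $f(t)\in|K|$, and $c(s-t)\in\RZ_K$ for all $s\in\R$. Every vertex of $K$ is in the image of $f$, as is seen by spacing the coordinates a unit apart. Fix a basepoint $t^0\in D(K)$ and base $|K|$ at $f(t^0)$. Do the same for each $K_I$, and put
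\[
Y_I=\Sigma D(K_I)\wedge X^I,\qquad F_I=\Sigma f_I\wedge1\colon Y_I\lra V_I .
\]

\begin{lemma}\label{psi}
The map $\psi\colon\Sigma D(K)_+\to\Sigma|K|_+$ given by $\psi(s,t)=c(s-t)$ is homotopic to $\Sigma f_+$.
\end{lemma}

\begin{proof}
Put $\lambda=s-\min t$ and $a_i=t_i-\min t$. Then $\psi(s,t)$ is the basepoint unless $0<\lambda<1$, so we may use $\lambda\in[0,1]$ as the suspension coordinate. The two maps have $i$th coordinates $\max\{0,\lambda-a_i\}$ and $\lambda\max\{0,1-a_i\}$. Both vectors are supported on the face $\{i\mid a_i<1\}$, and both attain their maximum $\lambda$ where $a_i=0$. So the linear homotopy between them is well defined.
\end{proof}

\section{Preliminaries on suspensions and cones}\label{sec:prelim}

The lemmas in this section are immediate for simply connected spaces; they are needed for real arrangements. For a CW-complex $B$, let $B_0$ consist of one vertex from each component and put $\overline B=B/B_0$. Then
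\begin{equation}\label{circles}
\Sigma B\simeq\Sigma\overline B\vee\Sigma B_0,
\end{equation}
where $\Sigma\overline B$ is simply connected and $\Sigma B_0$ is a wedge of circles. Applying Whitehead's theorem to $\Sigma\overline B$ shows that a suspension with free homology and surjective Hurewicz map is homotopy equivalent to a wedge of spheres.

\begin{lemma}\label{section}
Let $F\colon Y\to V$ be a map between suspensions which is onto on $H_1$. Let $Z$ be a connected CW-complex with free fundamental group, and let $\theta\colon Z\to Y$ be such that $F\circ\theta$ is a homology isomorphism. Then there is a map $s\colon V\to Y$ such that $F\circ s$ induces the identity in homology.
\end{lemma}

\begin{proof}
Let $Y'$ and $V'$ be the simply connected summands given by~\eqref{circles}. Form $C$ by attaching $2$-cells to $Z$ along a free basis of $\pi_1(Z)$. Then $C$ is simply connected and $H_j(Z)\cong H_j(C)$ for $j\geq2$. The composite $Z\to Y\to Y'\to Y$ agrees with $\theta$ on $H_j$ for $j\geq2$, and extends to $\theta'\colon C\to Y$. The composite $u\colon C\to Y\to V\to V'$ is a homology isomorphism of simply connected spaces, so it has a homotopy inverse $u^{-1}$. On $V'$ take $s=\theta'\circ u^{-1}$. On each circle of $V$ take $s$ to be a loop whose image under $F$ is homologous to that circle.
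\end{proof}

\begin{lemma}\label{cone}
Let $A\xrightarrow{g}B\xrightarrow{\varphi}T$ be maps of nonempty CW-complexes, with $T$ connected and $\pi_1(T)$ free. If $\varphi\circ g$ is null homotopic and $\Sigma g$ has a homology section, then $T\cup_\varphi CB\simeq T\vee\Sigma B$.
\end{lemma}

\begin{proof}
Let $B'$ be a component of $B$ and let $G$ be the image of $\pi_1(B')$ in $\pi_1(T)$. The map $H_1(B')\to H_1(G)$ is onto. It is also zero, because $H_1(g^{-1}B')\to H_1(B')$ is onto and $\varphi\circ g$ is null homotopic. As $G$ is free, it is trivial.

So $\varphi$ lifts to the universal cover $\widetilde T$. After a homotopy the lift sends $B_0$ to the basepoint and induces $\overline\varphi\colon\overline B\to\widetilde T$. The space $M=\widetilde T\cup_{\overline\varphi}C\overline B$ is simply connected. The composite $A\to\overline B\to\widetilde T$ is null homotopic, since this is true on each component of $A$. A null homotopy gives a map $\Sigma A\to M$ whose composite with the pinch map to $\Sigma\overline B$ is, up to sign, the suspension of $A\to\overline B$.

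Precomposing with $\Sigma\overline B\to\Sigma B$ and the homology section $\Sigma B\to\Sigma A$ gives a homology section of the pinch map. Hence $\widetilde T\vee\Sigma\overline B\to M$ is a homology isomorphism, and so a homotopy equivalence relative to $\widetilde T$. Pushing out along $\widetilde T\to T$ gives $T\cup C\overline B\simeq T\vee\Sigma\overline B$. Finally $T\cup_\varphi CB\simeq(T\cup C\overline B)\vee\Sigma B_0$, and~\eqref{circles} completes the proof.
\end{proof}

\section{Paths in the polyhedral product}\label{sec:paths}

A point $t\in D(K)$ is a schedule for contracting the coordinates of $\prod_iX_i$ inside $\Z_K(\uX)$: the $i$th coordinate moves up its cone between times $t_i$ and $t_i+1$. We use this to lift the maps $F_I$.

\begin{proposition}\label{alpha}
For any pointed CW-complexes $X_i$, there are maps $\alpha_I\colon Y_I\to\Z_K(\uX)$ such that $q_I\circ\alpha_I\simeq F_I$, and $q_J\circ\alpha_I$ is constant unless $J\subseteq I$.
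\end{proposition}

\begin{proof}
We construct $\alpha_I$ with values in $\Z_{K_I}(\uX)$. The second assertion is then clear, and we may assume $I=[n]$. For $t\in D(K)$ and $x\in\prod_iX_i$, the formula
\[
s\longmapsto\big(x_i\wedge c(s-t_i)\big)_i,\qquad \min t\leq s\leq\max t+1,
\]
defines a path $p_{t,x}$ in $\Z_K(\uX)$ from $x$ to the basepoint. The reverse of $p_{t^0,x}$ followed by $p_{t,x}$ is a loop. These loops give a map
\[
\ell\colon\Sigma\big(D(K)\times\textstyle\prod_iX_i\big)_+\lra\Z_K(\uX).
\]
The map $q_+$ sends $p_{t,x}$ to the loop $\psi(-,t)\wedge x_1\wedge\cdots\wedge x_n$. Apply Lemma~\ref{psi} and project from $|K|_+$ to $|K|$. The loop coming from $t^0$ becomes constant, so $q\circ\ell\simeq F_{[n]}\circ\Sigma\pi$, where $\pi$ is the quotient map onto $D(K)\wedge X^{[n]}$. By the usual splitting of the suspension of a product, $\Sigma\pi$ has a right homotopy inverse. Let $\alpha_{[n]}$ be its composite with $\ell$.
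\end{proof}

Ordering the subsets $I$ by cardinality makes the matrix $(q_J\circ\alpha_I)_*$ triangular. So Theorem~\ref{bbcg} has the following consequence.

\begin{corollary}\label{triangular}
Fix a coefficient ring and maps $s_I\colon B_I\to Y_I$. If every $F_I\circ s_I$ induces an isomorphism, respectively an epimorphism, in homology, then so does the map $\bigvee_IB_I\to\Z_K(\uX)$ with components $\alpha_I\circ s_I$. \qed
\end{corollary}

In the real case we argue with the cone decomposition of Iriye and Kishimoto~\cite{IK1}.

\begin{proposition}\label{realsplit}
If every $\Sigma f_I$ has a homology section then $\RZ_K\simeq\bigvee_I\Sigma|K_I|$.
\end{proposition}

\begin{proof}
The points of $\RZ_K$ with $\{i\mid r_i<1\}=I$ are those whose $I$-coordinates are $\lambda y$, with $0\leq\lambda<1$ and $y\in|K_I|$, and whose other coordinates are $1$. Hence $\RZ_K$ is built from the basepoint by attaching cones on the spaces $|K_I|$ in order of increasing $|I|$. Let $T$ be the stage just before $I$. The attaching map $\varphi_I\colon|K_I|\to T$ is the inclusion.

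Now $f_I(t)=c(s-t)$ for $s=\min t+1$. As $s$ increases to $\max t+1$, this point moves to the basepoint while one of its $I$-coordinates stays equal to $1$. So $\varphi_I\circ f_I$ is null homotopic in $T$. By induction $T$ is homotopy equivalent to a wedge of suspensions, so it is connected with free fundamental group. Lemma~\ref{cone} gives $T\cup C|K_I|\simeq T\vee\Sigma|K_I|$.
\end{proof}

\section{A map of James--Hopf type}\label{sec:hopf}

This section reverses the construction of Section~\ref{sec:paths}. Given a loop in $\Z_K(\uX)$, we choose for each $i$ a time at which the $i$th coordinate lies outside $X_i$. If the loop moves slowly enough, these times form a point of $D(K)$.

Let $X_1,\ldots,X_n$ be arbitrary pointed CW-complexes and let $W$ be a CW-complex. Regard a map $e\colon\Sigma W_+\to\Z_K(\uX)$ as a function of $(s,w)\in\R\times W$, with coordinates $e_i(s,w)\in CX_i$.

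\begin{definition}
The map $e$ is \emph{slow} if:
\begin{itemize}
\item[(i)] there is a continuous $L\colon W\to(0,\infty)$ such that $e(s,w)=\ast$ for $|s|\geq L(w)$;
\item[(ii)] for each $w\in W$ and each closed interval $J$ of length $1$, there is a $\sigma\in K$ with $e(J\times\{w\})\subseteq Z_\sigma$.
\end{itemize}
\end{definition}

\begin{lemma}\label{slow}
Every map $e\colon\Sigma W_+\to\Z_K(\uX)$ is homotopic to a slow one.
\end{lemma}

\begin{proof}
We may assume $e(s,w)=\ast$ for $|s|\geq1$. As $(CX_i,X_i)$ is a CW-pair, the identity of $CX_i$ is homotopic relative to $X_i$ to a map sending a neighbourhood of $X_i$ into $X_i$. The product of these homotopies preserves $\Z_K(\uX)$. Composing with it, we may assume that every point of $\R\times W$ has a neighbourhood which $e$ maps into some $Z_\sigma$ with $\sigma\in K$.

By compactness of $[-1,1]$, each point of $W$ has a neighbourhood on which (ii) holds for all intervals of length at most some fixed positive number. A partition of unity gives a continuous $\varepsilon\colon W\to(0,1]$ such that (ii) holds at $w$ for intervals of length $\varepsilon(w)$. The map $(s,w)\mapsto e(\varepsilon(w)s,w)$ is slow and homotopic to $e$.
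\end{proof}

\begin{proposition}\label{hopf}
For every map $e\colon\Sigma W_+\to\Z_K(\uX)$ and every nonempty $I\subseteq[n]$, there is a map $h_I\colon\Sigma W_+\to Y_I$ such that $F_I\circ h_I$ is stably homotopic to $q_I\circ e$.
\end{proposition}

\begin{proof}
Projecting to $\Z_{K_I}(\uX)$, we may assume $I=[n]$. By Lemma~\ref{slow} we may assume $e$ is slow. Write $D=D(K)$. We construct $h\colon\Sigma W_+\to\Sigma D_+\wedge X^{[n]}$ such that $(\psi\wedge1)\circ h$ is stably homotopic to $\pm q_+\circ e$. By Lemma~\ref{psi}, we may then take $h_{[n]}$ to be the projection of $h$ to $Y_{[n]}$, precomposed with a reflection if the sign is negative. Permutations of sphere coordinates change only the sign, and will be suppressed.

\medskip
\noindent\textbf{Step 1. The map $h$.}
Let $g_i\colon S^1\wedge W_+\to X_i\wedge S^1$ be $e_i$ followed by the collapse of $X_i$. By (i), the formula $(t,w)\mapsto t\wedge g_i(t,w)\wedge w$ defines a continuous map
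\[
\widehat g_i\colon S^1\wedge W_+\lra\R_+\wedge X_i\wedge S^1\wedge W_+ .
\]
Here $\R_+$ is the real line with a disjoint basepoint. Apply $\widehat g_1,\ldots,\widehat g_n$ in turn, feeding the circle coordinate produced by each into the next, and finally discard $w$. Explicitly, start with $(t_1,w)$, write $g_i(t_i,w)=x_i\wedge r_i$ with $r_i\in\R\cup\{\infty\}$, set $t_{i+1}=r_i$, and put
\[
h(t_1,w)=r_n\wedge(t_1,\ldots,t_n)\wedge x_1\wedge\cdots\wedge x_n .
\]
This is a continuous map into $\Sigma(\R^n)_+\wedge X^{[n]}$. If its value is not the basepoint then $e_i(t_i,w)\notin X_i$ for all $i$. By (ii), any set of indices whose coordinates $t_i$ have diameter less than $1$ is then a face. So $t\in D$, and $h$ takes values in the closed subspace $\Sigma D_+\wedge X^{[n]}$.

\medskip
\noindent\textbf{Step 2. A symmetric form of $h$.}
Define $H\colon S^n\wedge W_+\to D_+\wedge X^{[n]}\wedge S^n$ by
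\[
H(t,w)=t\wedge g_1(t_1,w)\wedge\cdots\wedge g_n(t_n,w).
\]
We claim that $\Sigma^{n-1}h\simeq\pm H$. For $0\leq\theta\leq\pi/2$, define $H_\theta$ on $(v_1,\ldots,v_n,w)$ as follows. Set $t_1=v_1$, write $g_i(t_i,w)=x_i\wedge r_i$, and for $i<n$ put
\[
t_{i+1}=r_i\cos\theta+v_{i+1}\sin\theta,\qquad u_i=-r_i\sin\theta+v_{i+1}\cos\theta .
\]
Put $u_n=r_n$, and let the value be $t\wedge x_1\wedge\cdots\wedge x_n\wedge u$. This is a composite of the maps $\widehat g_i$ and rotations of $S^2$, each smashed with identity maps. So it is jointly continuous in all variables, including $\theta$. As in Step 1, $t\in D$ whenever the value is not the basepoint. Now $H_0=\Sigma^{n-1}h$, while $H_{\pi/2}$ is $H$ followed by the reflection of $n-1$ coordinates. This proves the claim.

It remains to show that $(\psi\wedge1)\circ\Sigma H\simeq\pm\Sigma^n(q_+\circ e)$.

\medskip
\noindent\textbf{Step 3. A family containing both maps.}
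Let $P=S^1\wedge[0,1]$. This is a disc whose boundary $\partial P=S^1\wedge\{0,1\}$ contains the basepoint. The common target $T=\Sigma|K|_+\wedge X^{[n]}\wedge S^n$ of the two maps is the closed subspace of
\[
\textstyle\bigwedge_i(X_i\wedge P)\Big/\bigwedge_i(X_i\wedge\partial P)
\]
consisting of the basepoint and the points $\bigwedge_i(x_i\wedge p_i)$ with $\{i\mid p_i\notin\partial P\}\in K$.

Call $\phi\colon[0,1]^2\to P$ \emph{admissible} if it sends the boundary of the square into $\partial P$ and the edge $[0,1]\times\{1\}$ to the basepoint. For such $\phi$, and $(s,u,w)\in\R\times\R^n\times W$, put
\begin{equation}\label{Phi}
\Phi_\phi(s,u,w)=\bigwedge_i\big(x_i\wedge\phi(c(u_i),r_i)\big),\qquad\text{where } e_i(s-u_i,w)=x_i\wedge r_i .
\end{equation}
This is well defined and continuous since $\phi(-,1)=\ast$.

Suppose the value in~\eqref{Phi} is not the basepoint. Then the set $\sigma=\{i\mid\phi(c(u_i),r_i)\notin\partial P\}$ is nonempty. For $i\in\sigma$ we have $0<u_i<1$ and $e_i(s-u_i,w)\notin X_i$. Condition (ii) for the interval $[s-1,s]$ gives $\sigma\in K$, so the value lies in $T$. Also $|s-u_i|<L(w)$ for every $i$. As $\sigma\neq\emptyset$, this gives $|s|<L(w)+1$, and then $|u_i|<2L(w)+1$ for every $i$. Therefore $\Phi_\phi$ extends continuously to a map
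\[
\Phi_\phi\colon S^{n+1}\wedge W_+\lra T .
\]
These bounds do not depend on $\phi$. So a homotopy through admissible maps $\phi$ induces a homotopy of the maps $\Phi_\phi$.

\medskip
\noindent\textbf{Step 4. The comparison.}
Consider the admissible maps
\[
\phi_1(u,r)=[r]\wedge u,\qquad\phi_0(u,r)=[1-u]\wedge r .
\]
Admissible maps are classified up to admissible homotopy by their degree in $\pi_2(P,\partial P)\cong\mathbb{Z}$. Since $\phi_1(u,r)=\phi_0(1-r,u)$, these two differ by a rotation of the square and have the same degree. Hence $\Phi_{\phi_1}\simeq\Phi_{\phi_0}$.

After the linear change of coordinates $t_i=s-u_i$, the map $\Phi_{\phi_1}$ is exactly $(\psi\wedge1)\circ\Sigma H$. The map $\Phi_{\phi_0}$ takes the value $\ast$ unless $u\in(0,1)^n$. So for $\phi=\phi_0$ we may replace $e_i(s-u_i,w)$ in~\eqref{Phi} by $e_i(s-\lambda u_i,w)$, for $0\leq\lambda\leq1$. The values remain in $T$ by (ii), and are trivial for $|s|\geq L(w)+1$. At $\lambda=0$ we obtain
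\[
(s,u,w)\longmapsto q_+(e(s,w))\wedge[1-c(u_1)]\wedge\cdots\wedge[1-c(u_n)],
\]
which is homotopic to $\pm\Sigma^n(q_+\circ e)$.
\end{proof}

\section{The homotopy type of the complement}\label{sec:type}

We can now assemble the two constructions.

\begin{proof}[Proof of Theorem~\ref{coH}]
Write $Z=\Z_K(\uX)$. Clearly (b) implies (a).

Assume (c). If the $X_i$ are all $S^0$ then (b) is Proposition~\ref{realsplit}. If they are connected, Corollary~\ref{triangular} gives a homology isomorphism $\bigvee_IV_I\to Z$. Both spaces are simply connected, so (b) holds.

Assume (a). By Ganea's theorem~\cite{Ga}, the evaluation map $\Sigma\Omega Z\to Z$ has a right homotopy inverse. Taking a CW-complex $W\simeq\Omega Z$, we obtain a map $e\colon\Sigma W_+\to Z$ with a right homotopy inverse $j$. In particular $\pi_1(Z)$ is a subgroup of a free group, and so is free.

Use the suspension coordinate to add the maps $h_I$ of Proposition~\ref{hopf}, giving $h\colon\Sigma W_+\to\bigvee_IY_I$. Let $F=\bigvee_IF_I$. In homology $F\circ h\circ j$ has components $(q_I\circ e\circ j)_*=(q_I)_*$, so it is an isomorphism by Theorem~\ref{bbcg}. The map $F$ is onto on $H_1$. In the connected case its target is simply connected, and in the real case each $f_I$ is onto on components. Lemma~\ref{section} gives $s\colon\bigvee_IV_I\to\bigvee_IY_I$ with $(F\circ s)_*=1$. Restricting $s$ to $V_I$ and projecting to $Y_I$ gives a homology section of $F_I$. This is (c).
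\end{proof}

Specialising to spheres gives the following form of Theorem~\ref{main}, which includes the real and quaternionic cases.

\begin{theorem}\label{spheres}
Let $d\geq1$, and for nonempty $I\subseteq[n]$ put $N_I=1+(d-1)|I|$.
\begin{enumerate}
\item $U_d(K)$ is a co-$H$-space if and only if each $\Sigma^{N_I}f_I$ has a homology section.
\item $U_d(K)$ is homotopy equivalent to a wedge of spheres if and only if each $H_*(K_I)$ is torsion free and each map $\pi_*(\Sigma^{N_I}D(K_I))\to\tH_*(\Sigma^{N_I}|K_I|)$ is onto.
\item For every $d\geq2$, the conditions in \textup{(a)} and \textup{(b)} are equivalent to the corresponding stable conditions in Theorem~\ref{main}.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X_i=S^{d-1}$, so that $F_I=\Sigma^{N_I}f_I$. Part (a) is then a case of Theorem~\ref{coH}.

For (b), suppose $U_d(K)$ is a wedge of spheres. By Theorem~\ref{coH}, each $V_I$ is a retract of it, so $V_I$ has free homology and surjective Hurewicz map. Composing maps from spheres with a homology section of $F_I$ shows that $\pi_*(Y_I)\to\tH_*(V_I)$ is onto.

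Conversely, suppose the conditions in (b) hold. By the remark after~\eqref{circles}, each $V_I$ is a wedge of spheres. The homology class of each of these spheres comes from $\pi_*(Y_I)$, so $F_I$ has a homology section. Theorem~\ref{coH} gives $U_d(K)\simeq\bigvee_IV_I$.

For (c), note that $N_I\geq|I|+1$ when $d\geq2$. The space $Y_I$ is $(N_I-1)$-connected and $\dim V_I\leq N_I+|I|-1\leq2N_I-2$. By the Freudenthal theorem, every stable map to $Y_I$ from $V_I$, or from a sphere of dimension at most $\dim V_I$, is represented by an actual map. Also $V_I$ is simply connected, so $F_I$ has a homology section if and only if it has a right homotopy inverse. The assertion follows.
\end{proof}

\begin{example}\label{shifted}
We recover the theorem of Grbi\'c and Theriault, for all $d\geq1$. Let $M\subseteq I$ be a missing face, so that $K_M$ is the boundary of a simplex. Then $D(K_M)$ is a deformation retract of the complement of the diagonal line in $\R^M$, and $f_M$ is a homotopy equivalence. Giving the coordinates in $I\setminus M$ the values $\max t+1,\max t+2,\ldots$ defines a map $D(K_M)\to D(K_I)$ covering the inclusion $|K_M|\subseteq|K_I|$. So the sphere $|K_M|$ lifts through $f_I$. Theorem~\ref{spheres} therefore applies whenever each $\tH_*(K_I)$ is free and generated by boundaries of missing faces.

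Now let $K$ be shifted, and let $v$ be the least vertex of $I$. If $\sigma\in K_I$ is not in the star of $v$, then $\sigma\cup\{v\}$ is a missing face and $\partial\sigma$ lies in the star. Collapsing the star shows that the boundaries of these missing faces form a basis of $\tH_*(K_I)$.
\end{example}

\section{The criterion in terms of missing faces}\label{sec:missing}

If $I$ contains fewer than two missing faces then $K_I$ is a cone or the boundary of a simplex. In either case $f_I$ has a right homotopy inverse and $H_*(K_I)$ is torsion free, so $I$ imposes no condition. The remaining subsets are handled by the next proposition, which we state for $I=[n]$, dropping the subscripts. The proof is a relative form of the diagram method of Ziegler and \v Zivaljevi\'c~\cite{ZZ}.

\begin{proposition}\label{dual}
Suppose $K$ has at least two missing faces. For every spectrum $E$ there is an isomorphism $\widetilde E_j(|K|)\cong\widetilde E^{\,n-j-3}(\Gamma)$, natural in $E$, which carries the image of $f_*$ onto the image of the restriction from $\widetilde E^{\,n-j-3}(\Pi)$.
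\end{proposition}

\begin{proof}
\textbf{Step 1. Duality.}
Let $S^{n-2}$ be the unit sphere in the hyperplane $\sum t_i=0$, triangulated by the hyperplanes $t_i=t_j$. For a missing face $M$, define subcomplexes $B_M\subseteq A_M$ by
\[
A_M=\{t\mid t\text{ is constant on }M\},\qquad B_M=\{t\mid t_i=\min t\text{ for all }i\in M\}.
\]
Let $A$ and $B$ be their respective unions. Both are nonempty proper subcomplexes. Translating and rescaling gives a homotopy equivalence $D(K)\to S^{n-2}\setminus A$.

The formula $y_i=(\max t-t_i)/(\max t-\min t)$ identifies $S^{n-2}\setminus B$ with
\[
O=\{y\in[0,1]^n\mid\max y=1,\ \min y=0,\ \{i\mid y_i=1\}\in K\}.
\]
This space deformation retracts onto $|K|$. To see this, put $\delta(y)=\min_M\max_{i\in M}(1-y_i)$, and replace $y_i$ by $c(1-(1-y_i)/\tau)$ as $\tau$ decreases from $1$ to $\delta(y)$. For $t\in D(K)$, the points $y(t)$ and $f(t)$ have the same coordinates equal to $1$, and both vanish where $t_i=\max t$. So the segment joining them lies in $O$.

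Thus $f$ is equivalent to the inclusion $S^{n-2}\setminus A\subseteq S^{n-2}\setminus B$. By Spanier--Whitehead duality, $f_*$ is identified with
\[
i^*\colon\widetilde E^{\,n-j-3}(A)\lra\widetilde E^{\,n-j-3}(B),
\]
where $i\colon B\to A$ is the inclusion.

\medskip
\noindent\textbf{Step 2. Maps to the nerves.}
For a nonempty set $S$ of missing faces, write $A_S$ and $B_S$ for the corresponding intersections, and $m(S)$ for the number of components of the hypergraph $([n],S)$. Then $A_S$ is a sphere of dimension $m(S)-2$, which is nonempty exactly when $S\in\Pi$. The space $B_S$ is contractible if $S\in\Gamma$ and empty otherwise. So $\Pi$ and $\Gamma$ are the nerves of our covers of $A$ and $B$.

Sending a simplex $\tau$ to $\{M\mid\tau\subseteq A_M\}$, respectively $\{M\mid\tau\subseteq B_M\}$, gives maps of barycentric subdivisions $p_A\colon A\to\Pi$ and $p_B\colon B\to\Gamma$. By the nerve theorem~\cite{Bj}, $p_B$ is a homotopy equivalence. Let $\iota\colon\Gamma\to\Pi$ be the inclusion. Then $p_A\circ i\simeq\iota\circ p_B$, because the underlying maps of posets are comparable.

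\medskip
\noindent\textbf{Step 3. Maps from the nerves.}
The \emph{closure} of $S$ is the set of all missing faces lying within a component of $([n],S)$. It has the same components as $S$. It belongs to $\Gamma$ if $S$ does, since missing faces have at least two elements. Let $Q$ be the order complex of the nonempty closed faces of $\Pi$, and $Q'$ that of the nonempty closed faces of $\Gamma$. Taking closures shows that the inclusion $(Q,Q')\to(\Pi,\Gamma)$ is a homotopy equivalence of pairs.

By induction over skeleta, choose $b'\colon Q'\to B$ sending each simplex $S_0\subsetneq\cdots\subsetneq S_k$ into the contractible space $B_{S_0}$. For any such simplex of $Q$ we have $m(S_0)>\cdots>m(S_k)\geq2$. So $A_{S_0}$ is a sphere of dimension at least $k$, and is $(k-1)$-connected. A second induction therefore extends $i\circ b'$ to a map $b\colon Q\to A$ sending each simplex into $A_{S_0}$.

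Both $p_B\circ b'$ and the inclusion $Q'\to\Gamma$ send each simplex into the order complex of the faces of $\Gamma$ containing $S_0$. This is a cone, so the two maps are homotopic. Identifying $(Q,Q')$ with $(\Pi,\Gamma)$, we have found a homotopy inverse $b'$ of $p_B$ such that
\[
i\circ b'\simeq b\circ\iota,\qquad p_A\circ i\circ b'\simeq\iota .
\]
The first relation shows that $(b')^*$ carries the image of $i^*$ into the image of $\iota^*$. The second shows that it carries it onto that image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comb}\textup{(a)} and \textup{(b)}]
For (a), apply Proposition~\ref{dual} to each $K_I$, using the map from the sphere spectrum to $H\mathbb{Z}$, and quote Theorem~\ref{main}. For (b), note that $f_I$ has a stable right inverse if and only if it is onto in every homology theory. Likewise $\Gamma_I$ is a stable retract of $\Pi_I$ if and only if restriction is onto in every cohomology theory. By Proposition~\ref{dual} these conditions are equivalent.
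\end{proof}

For example, if any two missing faces meet then $\Gamma_I=\Pi_I$, and we recover Tril's result that $\Z_K$ is a suspension.

\section{Topological consequences}\label{sec:ext}

We next build a complex whose only obstruction is a prescribed element of a homotopy group of a sphere. The idea of encoding such an element in an inclusion $K\subseteq K_I*K_J$ is due to Iriye and Yano~\cite{IY}, who used the Hopf map. Adjoining a new vertex to missing faces to make them meet appears in~\cite{Tr}.

Let $\xi\colon S^r\to S^k$ with $r\geq k\geq1$. A simplicial mapping cone gives a complex $L$ on a vertex set $I\sqcup P$ such that $L_I$ is the boundary $\partial\Delta^I$ of the simplex on $I$, and $(|L|,|L_I|)\simeq(S^k\cup_\xi e^{r+1},S^k)$. Add three vertices $a$, $b$ and $v$. Let $K(\xi)$ be the complex whose missing faces are:
\begin{itemize}
\item[(1)] $I\cup\{a\}$;
\item[(2)] $\{b,v,p\}$, for $p\in P$;
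\item[(3)] $M\cup\{a,b\}$, for the missing faces $M\neq I$ of $L$.
\end{itemize}

\begin{proposition}\label{realise}
The space $U(K(\xi))$ is a co-$H$-space if and only if $\xi$ is stably null homotopic. If $U_1(K(\xi))$ is a co-$H$-space then $\Sigma^4\xi$ is null homotopic.
\end{proposition}

\begin{proof}
Write $K=K(\xi)$. A missing face of type (3) meets all the others, and any two of type (2) meet. So $\Gamma_J=\Pi_J$ unless $J=I\cup P'\cup\{a,b,v\}$ with $\emptyset\neq P'\subseteq P$. For such a $J$, the complex $\Pi_J$ is obtained from $\Gamma_J$ by attaching one simplex $S$, which consists of the missing faces of types (1) and (2) in $J$. Thus $\Gamma_J$ is a stable retract of $\Pi_J$ if and only if $\partial S\to\Gamma_J$ is stably null homotopic.

Let $K'_J$ be the complex on $J$ whose set of missing faces is $S$. Its complex $\Gamma$ is $\partial S$. By Steps 1 and 2 of the proof of Proposition~\ref{dual}, the inclusion $\partial S\to\Gamma_J$ is Spanier--Whitehead dual to the inclusion $\kappa_J\colon|K_J|\to|K'_J|$.

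We identify $\kappa_J$. The faces not containing $\{a,b\}$ form the same subcomplex in $K_J$ and in $K'_J$. This subcomplex is contractible, as it is the union of the full subcomplexes on $J\setminus a$ and $J\setminus b$, which are cones meeting in a simplex. Collapsing it identifies $\kappa_J$ with the double suspension of the inclusion of the links of $\{a,b\}$. That inclusion is
\[
L_{I\cup P'}\cup(v*\partial\Delta^I)\ \subseteq\ \partial\Delta^I*(\Delta^{P'}\sqcup v).
\]
Collapsing the contractible subcomplex $\partial\Delta^I*\Delta^{P'}$ on the right turns it into the connecting map $|L_{I\cup P'}|\cup CS^k\to\Sigma S^k$. For $P'=P$ this is $\pm\Sigma\xi$, and for smaller $P'$ it factors through $\pm\Sigma\xi$. The first assertion now follows from Theorem~\ref{comb}(b).

For the second, take $P'=P$ and drop the subscript $J$. Then $\kappa$ is $\pm\Sigma^3\xi$. The complex $K'$ is the join of a complex $K_1$ on $I\cup\{a\}$ and a complex $K_2$ on $P\cup\{b,v\}$. So $D(K')=D(K_1)\times D(K_2)$. Translating the coordinates of the second factor by $\max t-\min t+1$ deforms the map $D(K')\to|K'|$ into $|K_1|$, which is contractible within the join. Since $\kappa\circ f$ is the restriction of this map to $D(K)$, it is null homotopic.

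If $U_1(K)$ is a co-$H$-space then $\Sigma f$ has a homology section. This gives a right homotopy inverse, because $\Sigma|K|\simeq S^{r+4}$. Hence $\Sigma\kappa=\pm\Sigma^4\xi$ is null homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{separate}]
A homology section of $\Sigma f_I$ suspends to one of $\Sigma^{|I|+1}f_I$. So the first assertion follows from Theorem~\ref{spheres}(a).

In Toda's notation, $\sigma_{15}^2\in\pi_{29}(S^{15})$ has order $4$, while its suspension $\sigma_{16}^2$ has order $2$~\cite[Theorem 10.3]{To}. Take $\xi=2\sigma_{11}^2\in\pi_{25}(S^{11})$. Then $\Sigma^4\xi\neq0$ and $\Sigma^5\xi=0$. By Proposition~\ref{realise}, $U(K(\xi))$ is a co-$H$-space and $U_1(K(\xi))$ is not.
\end{proof}

In the language of~\cite{IK1}, the fat wedge filtration of this complex is trivial for $\Z_K$ but not for $\RZ_K$. Theorem~\ref{spheres} also shows that if $U_1(K)$ is a wedge of spheres then so is $U(K)$. Our example does not decide the converse of that implication, as we have no control over the other full subcomplexes of $L$.

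\section{Algebra}\label{sec:algebra}

Let $k$ be a field. The face ring $k[K]$ is the quotient of $k[v_1,\ldots,v_n]$ by the square free monomials supported on non-faces. It is \emph{Golod} if Serre's upper bound for the Poincar\'e series of $\Tor^{k[K]}(k,k)$ is attained. Equivalently, all products and higher Massey products vanish in the positive part of $\Tor^{k[v_1,\ldots,v_n]}(k[K],k)$. We begin with a standard topological translation; compare~\cite[Section 11]{GT}.

\begin{lemma}\label{golod}
The following are equivalent:
\begin{enumerate}
\item $k[K]$ is Golod;
\item $\sum_j\dim H_j(\Omega\Z_K;k)z^j=\big(1-\sum_j\dim\tH_{j+1}(\Z_K;k)z^j\big)^{-1}$;
\item the evaluation map $\Sigma\Omega\Z_K\to\Z_K$ is onto in homology with coefficients in $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give a class of homological degree $i$ and polynomial degree $j$ the total degree $2j-i$. By~\cite[Sections 4.5 and 8.4]{BP} there are isomorphisms of graded vector spaces
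\[
\Tor^{k[v_1,\ldots,v_n]}(k[K],k)\cong H^*(\Z_K;k),\qquad\Tor^{k[K]}(k,k)\cong H^*(T^n\times\Omega\Z_K;k).
\]
Serre's inequality holds in each bidegree, and only finitely many bidegrees contribute to a given total degree. So it is an equality if and only if it is one in the total grading. Cancelling the factor $(1+z)^n$, this says that (a) and (b) are equivalent.

The cobar spectral sequence converging to $H_*(\Omega\Z_K;k)$ is multiplicative, and its $E^1$-term is the tensor algebra on the desuspension of $\tH_*(\Z_K;k)$. So (b) holds if and only if the spectral sequence collapses, that is, if and only if the generators are permanent cycles. The generators that are permanent cycles form the image of the homology suspension. Thus (b) and (c) are equivalent.
\end{proof}

\begin{theorem}\label{golodf}
The ring $k[K]$ is Golod if and only if every $f_I$ is onto in homology with coefficients in $k$.
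\end{theorem}

\begin{proof}
Suppose $k[K]$ is Golod, and take $W\simeq\Omega\Z_K$. By Lemma~\ref{golod} and Theorem~\ref{bbcg}, the composite of the evaluation map $\Sigma W_+\to\Z_K$ with $q_I$ is onto in homology over $k$. By Proposition~\ref{hopf}, so is $F_I=\Sigma^{|I|+1}f_I$.

Conversely, if every $f_I$ is onto then so is $\bigvee_IY_I\to\Z_K$, by Corollary~\ref{triangular}. A map from a suspension factors through the evaluation map, so Lemma~\ref{golod}(c) holds.
\end{proof}

Together with Proposition~\ref{dual} for $E=Hk$, this proves Theorem~\ref{comb}(c). Surjectivity over every field does not by itself give surjectivity over $\mathbb{Z}$, so we need one more step.

\begin{lemma}\label{integral}
Let $p$ be a prime. Suppose $H_*(\Z_K)$ has no $p$-torsion and $k[K]$ is Golod for $k=\mathbb{Q}$ and $k=\mathbb{F}_p$. Then every $f_I$ is onto in homology with coefficients in $\mathbb{Z}_{(p)}$.
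\end{lemma}

\begin{proof}
By Lemma~\ref{golod}(b), $\Omega\Z_K$ has the same Betti numbers over $\mathbb{Q}$ and over $\mathbb{F}_p$. So its homology, which is of finite type, has no $p$-torsion. The evaluation map is onto modulo $p$ by Lemma~\ref{golod}(c), and hence onto over $\mathbb{Z}_{(p)}$ by Nakayama's lemma. Now apply Proposition~\ref{hopf} as in the previous proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
If $U(K)$ is a wedge of spheres then its homology is torsion free, and $k[K]$ is Golod by Lemma~\ref{golod}.

Conversely, assume these two properties. Each $H_*(K_I)$ is torsion free by Theorem~\ref{bbcg}. Each $f_I$ is onto in integral homology, by Lemma~\ref{integral} applied at every prime. By Theorem~\ref{main}, we must show that every class $x\in\tH_l(K_I)$ comes from $\pi_l^s(D(K_I))$. We may assume that $I$ contains at least two missing faces.

Hochster's formula states that $\beta_{i,j}=\sum_{|I|=j}\dim\tH_{j-i-1}(K_I;\mathbb{Q})$. So if $x\neq0$, the hypothesis gives $l\leq3$ or $|I|-l-1\leq3$.

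Suppose $l\leq3$, and lift $x$ to $\tH_l(D(K_I))$. Every homology class of degree at most $3$ is represented by a map from a closed oriented manifold. Oriented manifolds of these dimensions are stably parallelisable. So the lift comes from reduced framed bordism, which is $\pi_l^s(D(K_I))$.

Suppose instead that $|I|-l-3\leq1$. By Proposition~\ref{dual}, the class dual to $x$ is the restriction of a class in $\tH^0(\Pi_I)$ or $\tH^1(\Pi_I)$. These groups are generated by classes of maps to $S^0$ and to $S^1$, so the class comes from stable cohomotopy. Applying Proposition~\ref{dual} again, $x$ comes from $\pi_l^s(D(K_I))$. This proves the equivalence. The three special cases listed in the theorem are immediate from Hochster's formula.

For sharpness, let $K$ be the nine vertex triangulation of $\mathbb{C}P^2$~\cite{KB}; compare~\cite{L}. It is four-dimensional and contains the full $2$-skeleton of the simplex. By the theorem of~\cite{IK1} on $\lceil\frac{\dim K}{2}\rceil$-neighbourly complexes, $\Z_K$ is a suspension, so $k[K]$ is Golod for every $k$.

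Let $I$ be a nonempty proper set of vertices, with complement $J$. Both $K_I$ and $K_J$ are simply connected, and $H_l(K_I)\cong H^{4-l}(K,K_J)$ by Lefschetz duality. Hence $\tH_*(K_I)$ is free and concentrated in degree $2$. So $H_*(U(K))$ is torsion free, and the only nonzero $\beta_{i,j}$ with $j-i\geq5$ is $\beta_{4,9}$, which comes from $H_4(K)$. But $\Sigma^{10}\mathbb{C}P^2$ is a stable summand of $U(K)$. Therefore $Sq^2$ acts nontrivially, and $U(K)$ is not a wedge of spheres.
\end{proof}

We end with the analogue at an odd prime. Beben and Grbi\'c~\cite{BG1} showed that Golodness is equivalent to a co-$H$-structure after localising at a sufficiently large prime. Here the bound on the prime does not involve the number of vertices.

\begin{corollary}
Let $p$ be an odd prime with $\dim K<2p$. Suppose $H_*(U(K))$ has no $p$-torsion and $k[K]$ is Golod for $k=\mathbb{Q}$ and $k=\mathbb{F}_p$. Then $U(K)$ is $p$-locally homotopy equivalent to a wedge of spheres.
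\end{corollary}

\begin{proof}
Consider the $p$-local Atiyah--Hirzebruch spectral sequence for $\pi^s_*(D(K_I))$. The first two nonzero positive stems are in degrees $2p-3$ and $4p-5$. So for $l<2p$, the only possible differential on $\tH_l(D(K_I);\mathbb{Z}_{(p)})$ takes values in $\tH_{l-2p+2}(D(K_I);\mathbb{F}_p)$, and is dual to $P^1$ up to a unit. It is zero, since $P^1$ vanishes on cohomology classes of a space in degrees at most $1$.

By Lemma~\ref{integral}, a basis of $\tH_*(K_I;\mathbb{Z}_{(p)})$ therefore comes from $\pi_*^s(D(K_I))$. As in Theorem~\ref{spheres}(c), these classes are represented by a map from a wedge of spheres to $Y_I$. Corollary~\ref{triangular} then gives a map from a wedge of simply connected spheres to $\Z_K$ which is an isomorphism in homology over $\mathbb{Z}_{(p)}$.
\end{proof}

\end{document}
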